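\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}^{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tm}{\widetilde{m}}
\newcommand{\tg}{\widetilde{\gamma}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The exact range of the sharp fractional HSM inequality]{Fractional GJMS
operators on hyperbolic spaces and the exact range of the sharp
Poincar\'e-Sobolev and Hardy-Sobolev-Maz'ya inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

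\begin{abstract}
Let $n\geq2$ and $0<\gamma<\frac n2$. We consider the critical Poincar\'e-Sobolev
inequalities on $\HH$ for the fractional GJMS operator $P_\gamma$ and for the operator
$\tP_\gamma$ which is conformal to $(-\Delta)^\gamma$ on a half space. For every
admissible coefficient of the Hardy term, we prove that the best constant equals the
Euclidean Sobolev constant $S_{n,\gamma}$ if and only if an explicit one-dimensional
integral does not exceed an explicit constant, and that extremals exist precisely in
the opposite case (Theorem \ref{thA}). With the optimal Hardy term, Lu and Yang obtained
the constant $S_{n,\gamma}$ for $n\geq3$ and $\gamma\geq\frac{n-1}2$. We show that for
$\tP_\gamma$ the exact range is $\gamma\geq\tg_n$, where
$\tg_n=\frac n4+(1+o(1))n2^{-n-1}$, and we also find the exact range for $P_\gamma$
(Theorem \ref{thB}). In particular, the best constant in the $k$-th order
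Hardy-Sobolev-Maz'ya inequality on $\mathbb R^n_+$ is $S_{n,k}$ if and only if
$2k<n<4k$ (Corollary \ref{coC}). This corrects a statement in the literature.
\end{abstract}

\maketitle

\section{Introduction}
For $n\geq3$, the conformal Laplacian $P_1=-\Delta_{\mathbb H}-\frac{n(n-2)}4$ of the
hyperbolic space satisfies
\[
\int_{\HH}uP_1u\,dV-\frac14\int_{\HH}u^2dV\geq
C\Big(\int_{\HH}|u|^{\frac{2n}{n-2}}dV\Big)^{\frac{n-2}n},\qquad u\in C_0^\infty(\HH).
\]
This is the Hardy-Sobolev-Maz'ya inequality \cite{maz} written in the hyperbolic
metric. For $n=3$ its best constant is the Sobolev constant, by a theorem of Benguria,
Frank and Loss \cite{bfl}. For $n\geq4$ the best constant is smaller and is attained
\cite{tt,ms}. The aim of this paper is to obtain the same classification for operators
of every order.

Let $n\geq2$, $0<\gamma<\frac n2$, $p=\frac{2n}{n-2\gamma}$ and
$\cA=\sqrt{-\Delta_{\mathbb H}-(n-1)^2/4}$. Lu and Yang \cite{LY} studied the fractional
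GJMS operator $P_\gamma=m_\gamma(\cA)$ and a second operator
$\tP_\gamma=\tm_\gamma(\cA)$, where
\begin{equation}\label{symb}
\begin{split}
\tm_\gamma(\lambda)&=\frac{|\Gamma(\gamma+\frac12+i\lambda)|^2}{|\Gamma(\frac12+i\lambda)|^2},\\
m_\gamma(\lambda)&=2^{2\gamma}\frac{|\Gamma(\frac{3+2\gamma}4+\frac i2\lambda)|^2}
{|\Gamma(\frac{3-2\gamma}4+\frac i2\lambda)|^2}
=\tm_\gamma(\lambda)\Big(1+\frac{\sin\gamma\pi}{\cosh\pi\lambda}\Big).
\end{split}
\end{equation}
For integer $\gamma$ both are the usual GJMS operator. We treat them together. Thus
$\cP$ is one of the two operators, $m$ is its symbol, and $\tm=\tm_\gamma$. We put
$\sigma=0$ if $\cP=\tP_\gamma$ and $\sigma=\sin\gamma\pi$ if $\cP=P_\gamma$. The bottom
of the spectrum of $\cP$ is
\[
\mu_0=m(0)=\frac{1+\sigma}{\pi}\,\Gamma\Big(\gamma+\frac12\Big)^2 .
\]
For $\mu\leq\mu_0$, let $C(\mu)$ be the best constant in
\begin{equation}\label{PS}
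Q(u):=\int_{\HH}u\cP u\,dV-\mu\int_{\HH}u^2dV\geq
C(\mu)\Big(\int_{\HH}|u|^pdV\Big)^{\frac2p},\qquad u\in C_0^\infty(\HH).
\end{equation}
We call $C(\mu)$ attained if equality holds for a nonzero element of the completion
$\cD$ of $C_0^\infty(\HH)$ in the norm $Q^{1/2}$. When $\cP=\tP_\gamma$, the substitution
$v=x_1^{\gamma-n/2}u$ in the half space model turns \eqref{PS} into the
Hardy-Sobolev-Maz'ya inequality (see \cite[Theorem 1.7]{LY})
\begin{equation}\label{HSM}
\int_{\mathbb R^n_+}v(-\Delta)^\gamma v\,dx-\mu\int_{\mathbb R^n_+}\frac{v^2}{x_1^{2\gamma}}dx
\geq C(\mu)\Big(\int_{\mathbb R^n_+}|v|^pdx\Big)^{\frac2p},\qquad v\in C_0^\infty(\mathbb R^n_+).
\end{equation}
The ball model gives the same inequality on the unit ball, with $\frac{1-|x|^2}2$ in
place of $x_1$. Let $S_{n,\gamma}$ be the best constant in the Sobolev inequality of
order $\gamma$ on $\mathbb R^n$ \cite{lieb}. The following is known.

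\begin{theorem}[\cite{LY}]\label{thLY}
For $2<q\leq p$ there is $c>0$ such that $Q(u)\geq c\|u\|_{L^q(\HH)}^2$ for all
$\mu\leq\mu_0$ and $u\in C_0^\infty(\HH)$. If $n\geq3$ and
$\frac{n-1}2\leq\gamma<\frac n2$, then $C(\mu_0)=S_{n,\gamma}$.
\end{theorem}

The integer case $n=2\gamma+1$ of the second assertion goes back to
\cite{bfl,LY19,hong,LY22}. In the other direction, $C(\mu)<S_{n,\gamma}$ holds for
$\tP_\gamma$ when $n\geq4\gamma$ and $\mu>0$. See \cite{LY22} for integer $\gamma$,
Musina and Nazarov \cite{mn} for $\gamma<1$, and H. Chen and R. Chen \cite{cc} in
general. The paper \cite{cc} also has partial results for $P_\gamma$, and shows that
the strict inequality yields extremals. It leaves open the exact set of $\mu$ with
$C(\mu)=S_{n,\gamma}$ when $\frac n4<\gamma<\frac{n-1}2$, and when $n=2$ and
$\frac12<\gamma<1$ (problems (ii), (iv) and (v) there).

Our answer is given in terms of the function
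\begin{equation}\label{mass}
M(\mu)=\int_0^\infty\Big(\frac1{m(\lambda)-\mu}-\frac1{\tm(\lambda)}\Big)
\frac{|\Gamma(\frac{n-1}2+i\lambda)|^2}{|\Gamma(i\lambda)|^2}\,d\lambda
-\frac{\Gamma(\frac n2)^2}{(n-2\gamma)\Gamma(\gamma)^2}.
\end{equation}
The integrand is bounded near $0$. At infinity it is asymptotic to
$\mu\lambda^{n-1-4\gamma}$ if $\mu\neq0$, and exponentially small if $\mu=0$. So $M(\mu)$
is a well defined element of $[-\infty,\infty]$. It is finite exactly when $n<4\gamma$ or
$\mu=0$.

\begin{theorem}\label{thA}
Let $n\geq2$, $0<\gamma<\frac n2$, $\cP\in\{P_\gamma,\tP_\gamma\}$ and $\mu\leq\mu_0$.
\begin{enumerate}
\item If $M(\mu)\leq0$, then $C(\mu)=S_{n,\gamma}$ and $C(\mu)$ is not attained.
\item If $M(\mu)>0$, then $C(\mu)<S_{n,\gamma}$ and $C(\mu)$ is attained.
\end{enumerate}
The first case occurs if and only if $\mu\leq\mu^*$. Here $\mu^*=0$ if $n\geq4\gamma$.
If $n<4\gamma$, then $\mu^*=\mu_0$ when $M(\mu_0)\leq0$, and otherwise $\mu^*$ is the
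unique zero of $M$ in $(0,\mu_0)$.
\end{theorem}

For the optimal Hardy coefficient $\mu=\mu_0$ we determine the sign of $M$, and so
obtain the optimal form of Theorem \ref{thLY}. We write $\mathbb N=\{0,1,2,\dots\}$.

\begin{theorem}\label{thB}
For each $n\geq2$ there are $\tg_n,\gamma_n\in[\frac n4,\frac n2)$ such that, for
$0<\gamma<\frac n2$:
\begin{enumerate}
\item for $\tP_\gamma$, $C(\mu_0)=S_{n,\gamma}$ if and only if $\gamma\geq\tg_n$;
\item for $P_\gamma$, $C(\mu_0)=S_{n,\gamma}$ if and only if $\gamma\geq\gamma_n$ or
$\gamma\in\frac32+2\mathbb N$.
\end{enumerate}
If $n\equiv6\pmod 8$, then $\gamma_n=\frac n4$. With this exception, each threshold is
the unique root $\gamma\in(\frac n4,\frac n2)$ of the corresponding equation
$M(\mu_0)=0$. We have $\tg_3=\gamma_3=1$, and $\tg_n,\gamma_n<\frac{n+1}4$ for $n\geq4$.
As $n\to\infty$,
\begin{equation}\label{asym}
\tg_n=\frac n4+(1+o(1))\frac n{2^{n+1}},\qquad
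\gamma_n=\frac n4+\Big(1+\sin\frac{n\pi}4+o(1)\Big)\frac n{2^{n+1}}.
\end{equation}
\end{theorem}

For integer orders the result takes a simple form.

\begin{corollary}\label{coC}
Let $k\geq1$ be an integer and $n>2k$. The inequality
\[
\int_{\mathbb R^n_+}v(-\Delta)^kv\,dx-\Big(\prod_{j=1}^k\frac{(2j-1)^2}4\Big)
\int_{\mathbb R^n_+}\frac{v^2}{x_1^{2k}}dx\geq
S_{n,k}\Big(\int_{\mathbb R^n_+}|v|^{\frac{2n}{n-2k}}dx\Big)^{\frac{n-2k}n}
\]
holds for all $v\in C_0^\infty(\mathbb R^n_+)$ if and only if $n<4k$. The best constant
is attained if and only if $n\geq4k$.
\end{corollary}

The dimensions $2k<n<4k$ are those conjectured by Pucci and Serrin \cite{ps} to be
critical for polyharmonic operators on a ball.

\begin{remark}
Corollary \ref{coC} contradicts Theorem 1.7(2) and Remark 1.8 of \cite{LY22} (arXiv
numbering), according to which the best constant is smaller than $S_{n,k}$ for all
$n\geq2k+2$. In the range $2k+2\leq n<4k$ that statement is not correct, and neither is
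the existence of extremals deduced from it in \cite[Theorems 1.1 and 1.2]{lt}. The case
$n=6$, $k=2$ can be followed by hand. There $\mu_0=\frac9{16}$, and
$\tanh\pi\lambda\leq\pi\lambda$ gives
\[
M(\mu_0)=\frac9{16}\int_0^\infty\frac{\tanh\pi\lambda}{\lambda(\lambda^2+\frac52)}d\lambda-2
\leq\frac{9\pi^2}{16\sqrt{10}}-2<0 .
\]
Since $M$ is convex, a necessary condition for $M(\mu)\leq0$ is
$\mu\leq-M(0)/M'(0)=4$. The bound of \cite{LY22} has the form of this condition but
evaluates to $\frac14$, which suggests that a power of $2$ was lost. The number
$\frac9{16}$ lies between the two values.
\end{remark}

\begin{remark}
Musina and Nazarov \cite{mn} conjectured that the best constant in \eqref{HSM} is never
attained when $\gamma<1$ and $2\gamma<n<4\gamma$. By Theorems \ref{thA} and \ref{thB},
this fails for $n=3$ and every $\gamma\in(\frac34,1)$, and it holds for $n=2$ exactly when
$\gamma\geq\tg_2$. Theorem \ref{thA} also solves problems (ii) and (iv) of \cite{cc} and
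their analogue for $P_\gamma$, and it proves the non-attainment conjectured there for
$\gamma\geq\frac{n-1}2$. We do not compute $C(\mu)$ when it is less than $S_{n,\gamma}$,
and we make no claim about solutions of the Euler-Lagrange equation which are not
minimizers.
\end{remark}

As in \cite{bfl,LY}, we obtain the constant $S_{n,\gamma}$ by bounding a Green's function
by the Riesz kernel. Up to a positive factor, $M(\mu)$ is the value at the pole of the
difference of these two kernels. The idea that the sign of such a mass decides the
problem is due to Schoen \cite{sch}, Brezis \cite{br} and Druet \cite{dr}. See De Nitti
and K\"onig \cite{dk} for the fractional Laplacian on bounded domains. The new point here
is that the bound at the pole implies the bound everywhere, so that no blow-up analysis
is needed. For $\tP_\gamma$ with $\gamma\geq1$ the reason is short. The Hardy term adds
to the Green's function a positive superposition of spherical functions, and this decays
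at least as fast as the ground spherical function $\varphi_0$. The regular part of the
unperturbed Green's function decays more slowly than $\varphi_0$.

Sections \ref{S2} and \ref{S3} collect the facts on special functions and on
Helgason-Fourier analysis that we use. The Green's function estimates are in Section
\ref{S4}. Theorem \ref{thA} is proved in Section \ref{S5}, and Theorem \ref{thB} and
Corollary \ref{coC} in Section \ref{S6}.

\section{Notations and preliminaries}\label{S2}
Throughout,
\[
\alpha=\frac{n-1}2,\quad a=\frac n2-\gamma,\quad b=\gamma+\frac12,\quad
p'=\frac{2n}{n+2\gamma},\quad L=\cA^2,\quad X=\cosh\pi\lambda .
\]

\subsection{Radial functions}
Let $\rho$ be the geodesic distance, $t=\sinh^2\frac\rho2$ and $z=(1+t)^{-1}$. On radial
functions,
\begin{equation}\label{Lt}
-L=t(1+t)\partial_t^2+\frac n2(1+2t)\partial_t+\alpha^2 .
\end{equation}
If $D$ and $\Phi>0$ are radial and $(L+\nu^2)\Phi=0$, then
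\begin{equation}\label{wr}
\big((\sinh\rho)^{n-1}\Phi^2(D/\Phi)'\big)'=-(\sinh\rho)^{n-1}\Phi\,(L+\nu^2)D,
\end{equation}
where the prime denotes $\partial_\rho$. For a radial kernel $G$ we write
$G[f]=\iint f(x)G(\rho(x,y))f(y)\,dV_xdV_y$. All functions are real valued, and $\|\cdot\|_q$
is the norm of $L^q(\HH)$.

\subsection{The Hardy-Littlewood-Sobolev inequality}
Set
\[
E=e_0t^{-a},\qquad e_0=\frac{\Gamma(a)}{(4\pi)^{n/2}\Gamma(\gamma)} .
\]
In the ball model, $2\sinh\frac{\rho(x,y)}2=|x-y|\sqrt{\Omega(x)\Omega(y)}$ with
$\Omega=\frac2{1-|x|^2}$. Put $F=\Omega^{\frac n2+\gamma}f$, extended by zero outside the
ball. Then
\begin{equation}\label{conf}
\|f\|_{p'}=\|F\|_{L^{p'}(\mathbb R^n)},\qquad E[f]=\int_{\mathbb R^n}F(-\Delta)^{-\gamma}F\,dx .
\end{equation}
By Lieb's theorem \cite{lieb}, the last integral is at most
$S_{n,\gamma}^{-1}\|F\|_{L^{p'}(\mathbb R^n)}^2$, with equality exactly for the multiples,
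translates and dilates of $U=(1+|x|^2)^{-\frac n2-\gamma}$. Nonzero functions of this
form vanish nowhere. Hence
\begin{equation}\label{HLS}
E[f]<S_{n,\gamma}^{-1}\|f\|_{p'}^2,\qquad 0\neq f\in L^{p'}(\HH).
\end{equation}

\subsection{Gamma function}
For $c>0$ let
\begin{equation}\label{gc}
g_c(\lambda)=\frac{|\Gamma(c+i\lambda)|^2}{\Gamma(c)^2}
=\prod_{j=0}^\infty\Big(1+\frac{\lambda^2}{(c+j)^2}\Big)^{-1}\leq1 .
\end{equation}
The product shows that $\log g_c$ is increasing and concave in $c$. Also
\[
g_{1/2}=\frac1X,\quad g_1=\frac{\pi\lambda}{\sinh\pi\lambda},\quad
g_{c+1}=\Big(1+\frac{\lambda^2}{c^2}\Big)g_c,\quad g_{3/2}X=1+4\lambda^2 .
\]
We use the classical integrals (see \cite{gr})
\begin{equation}\label{ints}
\int_0^\infty\frac{\lambda\,d\lambda}{\sinh\pi\lambda}=\frac14,\qquad
\int_0^\infty\frac{\lambda^3d\lambda}{\sinh\pi\lambda}=\frac18,\qquad
\int_0^\infty\frac{d\lambda}{(1+\lambda^2)\cosh\pi\lambda}=2-\frac\pi2 .
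\end{equation}
The following quantities will appear repeatedly:
\[
d\vartheta=\frac{g_\alpha}{g_b}\lambda\tanh\pi\lambda\,d\lambda,\qquad
J_0=\int_0^\infty\frac{d\vartheta}{X-1},\qquad
R=\frac{\Gamma(\frac n2)^2\Gamma(b)^2}{(n-2\gamma)\Gamma(\alpha)^2\Gamma(\gamma)^2}.
\]
As functions of $\gamma$, $J_0$ decreases and $R$ increases strictly.

\begin{lemma}\label{lmR}
If $\gamma>\frac14$, then
\begin{equation}\label{Rlow}
R>\frac{(2n-3)(4\gamma-1)}{16(n-2\gamma)} .
\end{equation}
If $\gamma\geq\frac32$, then $J_0\leq\frac2\pi<R$.
\end{lemma}
\begin{proof}
For $c>\frac14$ put $r(c)=\Gamma(c+\frac12)^2/((c-\frac14)\Gamma(c)^2)$. Then
\[
\frac{r(c+1)}{r(c)}=\frac{c^3+\frac34c^2-\frac1{16}}{c^3+\frac34c^2}<1,
\]
and $r(c)\to1$ as $c\to\infty$. So $r>1$. Taking $c=\alpha$ and $c=\gamma$ gives
\eqref{Rlow}. For $\gamma\geq\frac32$, taking $c=\alpha$ alone gives
$R>\frac12\Gamma(b)^2/\Gamma(\gamma)^2\geq\frac12\Gamma(\frac32)^{-2}=\frac2\pi$. Finally,
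$g_\alpha/g_b\leq1/g_2$ and \eqref{ints} give
\[
J_0\leq\frac1\pi\int_0^\infty\frac{1+1/X}{1+\lambda^2}d\lambda=\frac2\pi .\qedhere
\]
\end{proof}

\section{Helgason-Fourier transform on hyperbolic spaces}\label{S3}
The facts recalled here can be found in \cite{he} and \cite[Sections 2--5]{LY}. The
spherical function $\varphi_\lambda$ is the smooth radial solution of
$L\varphi_\lambda=\lambda^2\varphi_\lambda$ with $\varphi_\lambda(0)=1$. For real
$\lambda$ it is positive definite, and
\begin{equation}\label{phi}
|\varphi_\lambda|\leq\varphi_0\leq1 .
\end{equation}
For $\nu>0$ we have $\varphi_{i\nu}>0$, and $\varphi_0/\varphi_{i\nu}\to0$ as
$\rho\to\infty$. The Plancherel measure on $(0,\infty)$ is
\[
d\omega=\kappa\frac{|\Gamma(\alpha+i\lambda)|^2}{|\Gamma(i\lambda)|^2}d\lambda,\qquad
\kappa=\frac2{(4\pi)^{n/2}\Gamma(\frac n2)} .
\]
If $f$ is bounded with compact support, then its spectral measure for $\cA$ is
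$\varphi_\lambda[f]\,d\omega(\lambda)$. In particular, if $w\in L^1(d\omega)$, then
$w(\cA)$ has the continuous kernel $\int w\varphi_\lambda\,d\omega$. Conversely, a radial
kernel $G$ with $G\varphi_0\in L^1(\HH)$ defines the operator $\widehat G(\cA)$, where
$\widehat G(\lambda)=\int G\varphi_\lambda dV$. By \cite[Sections 2.5 and 3]{LY},
\begin{equation}\label{zc}
\widehat{z^c}(\lambda)=(4\pi)^{n/2}\frac{|\Gamma(c-\alpha+i\lambda)|^2}
{\Gamma(c)\Gamma(c+1-\frac n2)},\qquad c>\alpha .
\end{equation}
The formulas for $g_c$ give
\begin{equation}\label{norm}
\frac{d\omega}{\tm}=N\,d\vartheta,\qquad N=\kappa\frac{\Gamma(\alpha)^2}{\Gamma(b)^2}.
\end{equation}

By \cite[Sections 5 and 6]{LY}, $m-\mu_0$ is comparable to
$\lambda^2(1+\lambda^2)^{\gamma-1}$. Hence $1/(m-\mu)$ is locally integrable for
$d\omega$, and $(m-\mu)^{1/2}(\cA)$ maps $C_0^\infty(\HH)$ onto a dense subspace of $L^2$.
So for bounded $f$ with compact support,
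\begin{equation}\label{dual}
\sup_{0\neq u\in C_0^\infty(\HH)}\frac{(\int fu\,dV)^2}{Q(u)}
=B(f):=\int_0^\infty\frac{\varphi_\lambda[f]}{m(\lambda)-\mu}\,d\omega .
\end{equation}
Consequently $C(\mu)^{-1}=\sup_fB(f)/\|f\|_{p'}^2$.

\section{Green's functions and their comparison with the Riesz kernel}\label{S4}
We need two kernels computed in \cite[Theorem 4.4]{LY}. For $\nu>0$, the kernel of
$(L+\nu^2)^{-1}$ is
\begin{equation}\label{res}
\cR_\nu=c_\nu z^{\alpha+\nu}F_\nu(z),\qquad
F_\nu(z)={}_2F_1(\alpha+\nu,\nu+\tfrac12;2\nu+1;z),\quad c_\nu>0 .
\end{equation}
The kernel of $\tP_\gamma^{-1}$ is given by Boggio's formula (see also
\cite[Lemma 6.1]{LY}):
\[
G=A\int_0^1s^{\gamma-1}(s+t)^{-\frac n2}ds,\qquad
A=\frac{\Gamma(\frac n2)}{(4\pi)^{n/2}\Gamma(\gamma)^2} .
\]
The same integral over $(0,\infty)$ equals $E$. Therefore
\begin{equation}\label{H}
H:=E-G=A\int_1^\infty s^{\gamma-1}(s+t)^{-\frac n2}ds,\qquad H(0)=\frac Aa=NR,
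\end{equation}
and \eqref{mass} can be written as
\begin{equation}\label{mass2}
\kappa M(\mu)=\int_0^\infty\Big(\frac1{m-\mu}-\frac1{\tm}\Big)d\omega-H(0).
\end{equation}

We first record the Green's function of $P_\gamma$ for small $\gamma$. It is the one
suggested by the method of images.

\begin{lemma}\label{lmimage}
If $0<\gamma<\frac32$, the kernel of $P_\gamma^{-1}$ is $E-e_0z^a>0$.
\end{lemma}
\begin{proof}
For $\gamma=1$ this follows from \eqref{H}. Let $\gamma\neq1$ and $\lambda\neq0$. We have
$E-e_0z^a=e_0\sum_{j\geq1}\frac{(a)_j}{j!}z^{a+j}$ and $a+1>\alpha$. We apply \eqref{zc} to
each term, sum over $j\geq0$ by Gauss's formula for ${}_2F_1$ at $1$, and remove the term
$j=0$. The transform is
\[
\frac1{\Gamma(\gamma)}\sum_{j\geq1}\frac{|\Gamma(j+\frac12-\gamma+i\lambda)|^2}{j!\,\Gamma(j+1-\gamma)}
=|\Gamma(\tfrac12-\gamma+i\lambda)|^2\,\frac{X-\sin\gamma\pi}\pi .
\]
By the reflection formula,
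$|\Gamma(\frac12-\gamma+i\lambda)\Gamma(b+i\lambda)|^2=\pi^2/(X^2-\sin^2\gamma\pi)$. So the
transform equals $1/m_\gamma$.
\end{proof}

\begin{lemma}\label{lmM0}
In all cases $M(0)<0$.
\end{lemma}
\begin{proof}
If $\sigma\geq0$, then $m\geq\tm$ and the claim is clear. Let $\sigma<0$, so that
$\gamma>1$. For $\gamma<\frac32$, Lemma \ref{lmimage} shows that
$P_\gamma^{-1}-\tP_\gamma^{-1}$ has kernel $H-e_0z^a$. Its value at $\rho=0$ and
\eqref{mass2} give $\kappa M(0)=-e_0$. For $\gamma\geq\frac32$, \eqref{norm} and Lemma
\ref{lmR} give
\[
\frac\kappa NM(0)=\int_0^\infty\frac{-\sigma}{X+\sigma}d\vartheta-R\leq J_0-R<0 .\qedhere
\]
\end{proof}

Let $m_*=\max(m,\tm)$. Thus $m_*=\tm$ if $\sigma\leq0$, and $m_*=m_\gamma$ if $\sigma>0$.
Let $G_*$ be the kernel of $m_*(\cA)^{-1}$ and set $H_*=E-G_*$. Then
\begin{equation}\label{Hstar}
H_*=H+\int_0^\infty\frac{\sigma_+}{X+\sigma_+}\,\varphi_\lambda\frac{d\omega}{\tm},\qquad
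\sigma_+=\max(\sigma,0).
\end{equation}
This function is smooth and bounded, and $H_*(0)>0$. Moreover $G_*>0$. This is clear if
$\sigma\leq0$. If $\sigma>0$, then $\gamma\in(0,1)+2\mathbb N$, and positivity follows
from Lemma \ref{lmimage}, \eqref{res} and the recursion
\[
m_{\gamma+2}=\big(\lambda^2+(\gamma+\tfrac12)^2\big)\big(\lambda^2+(\gamma+\tfrac32)^2\big)m_\gamma .
\]
For $0\leq\mu\leq\mu_0$ put $w=\frac1{m-\mu}-\frac1{m_*}$. Then $w\geq0$, and
\begin{equation}\label{split}
B(f)=G_*[f]+\int_0^\infty w\,\varphi_\lambda[f]\,d\omega,\qquad
\kappa M(\mu)=\int_0^\infty w\,d\omega-H_*(0).
\end{equation}
When $M(\mu)<\infty$ we set $W=\int_0^\infty w\varphi_\lambda d\omega$. Our goal is the
estimate
\begin{equation}\label{key}
|W(\rho)|\leq\frac{W(0)}{H_*(0)}H_*(\rho),\qquad\rho\geq0 .
\end{equation}
By \eqref{phi} we have $|W|\leq W(0)\varphi_0$. So for $\gamma\geq1$ the next lemma will
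suffice.

\begin{lemma}\label{lmsub}
Suppose that $\gamma\geq1$, and that either $\sigma\leq0$ or $n<4\gamma$. Then
$H_*\geq H_*(0)\varphi_0$.
\end{lemma}
\begin{proof}
By \eqref{wr} with $\Phi=\varphi_0$, it is enough to show $-LH_*\geq0$. For
$\psi=(s+t)^{-n/2}$, \eqref{Lt} gives
\[
-L\psi=\partial_s\big(s(s-1)\partial_s\psi\big)+\tfrac14\psi .
\]
We integrate by parts twice. The boundary terms vanish, and for all $0<\gamma<\frac n2$ we get
\begin{equation}\label{LH}
-L\int_1^\infty s^{\gamma-1}\psi\,ds
=\int_1^\infty\Big[\big(\gamma-\tfrac12\big)^2s-(\gamma-1)^2\Big]s^{\gamma-2}\psi\,ds .
\end{equation}
The bracket is at least $(\gamma-\frac34)s$. Hence $-LH\geq(\gamma-\frac34)H\geq0$, and so
$H\geq H(0)\varphi_0$. This settles the case $\sigma\leq0$.

Let $\sigma>0$, so that $\gamma>2$, and let $n<4\gamma$. By \eqref{Hstar}, \eqref{phi} and
\eqref{norm},
\[
-LH_*\geq N\varphi_0\Big[\big(\gamma-\tfrac34\big)R-\int_0^\infty\frac{\lambda^2}{X}d\vartheta\Big].
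\]
Since $\alpha+\frac32<2b$, monotonicity and concavity give $g_\alpha g_{3/2}\leq g_b^2$.
Thus $g_\alpha/g_b\leq g_{3/2}^{-1/2}\leq\sqrt X/(2\lambda)$. The last integral is
therefore at most
\[
\frac1{\sqrt2}\int_0^\infty\lambda^2e^{-\pi\lambda/2}d\lambda=\frac{16}{\sqrt2\,\pi^3}<\frac12 .
\]
On the other hand, $(\gamma-\frac34)R>\frac5{2\pi}>\frac12$ by Lemma \ref{lmR}.
\end{proof}

For $\gamma<1$ the conclusion of Lemma \ref{lmsub} can fail. We use the following
comparison instead.

\begin{lemma}\label{lmode}
Let $\nu>0$. Let $T$ be continuous and radial with $|T|\leq T(0)\varphi_0$, and suppose
that $(L+\nu^2)T=h$, where $h>0$ is locally integrable on $\HH$ and continuous for
$\rho>0$. Let $k\geq0$ be smooth and radial with $k(0)=1$. If $h^{-1}(L+\nu^2)k$ is
nondecreasing in $\rho$, then $T\leq T(0)k$.
\end{lemma}
\begin{proof}
Put $D=T(0)k-T$ and $\Phi=\varphi_{i\nu}$. Then $(L+\nu^2)D$ changes sign at most once,
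and only from negative to positive. The function $(\sinh\rho)^{n-1}\Phi^2(D/\Phi)'$ has a
limit as $\rho\to0$ by \eqref{wr}. This limit is zero, because $D$ is bounded and
$n\geq2$. By \eqref{wr} again, $D/\Phi$ is first nondecreasing and then nonincreasing,
where either phase may be absent. Since $D(0)=0$ and
$\liminf_{\rho\to\infty}D/\Phi\geq0$, we conclude that $D\geq0$.
\end{proof}

\begin{lemma}\label{lmsmall}
If $\frac n4<\gamma<1$ and $0<\mu\leq\mu_0$, then \eqref{key} holds.
\end{lemma}
\begin{proof}
Here $n\leq3$, $\gamma>\frac12$ and $m_*=m$. By dominated convergence we may assume
$\mu<\mu_0$. By \eqref{symb} and \eqref{gc}, with $\zeta=\lambda^2$,
\[
m=\mu_0\prod_{j=0}^\infty\frac{1+\zeta/u_j^2}{1+\zeta/v_j^2},\qquad 0<u_0<v_0<u_1<v_1<\cdots .
\]
For $\tP_\gamma$ we have $u_j=j+\frac12$ and $v_j=u_j+\gamma$. For $P_\gamma$ we have
$u_j=2j+\frac32-\gamma$ and $v_j=u_j+2\gamma$. Because the zeros and poles interlace, the
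argument of $m$ lies in $(0,\pi)$ when $\operatorname{Im}\zeta>0$. Hence $1/(m-\mu)$ and
$1/m$ map the upper half plane into the lower one. They are positive on $[0,\infty)$ and
tend to $0$ as $\zeta\to+\infty$. By the representation theorem for Stieltjes functions
\cite[Chapter 7]{ssv}, there are positive measures $\pi_1,\pi_2$ with
\[
\frac1{m-\mu}=\int_{(0,\infty)}\frac{d\pi_1(\nu)}{\lambda^2+\nu^2},\qquad
\frac1m=\int_{[u_0,\infty)}\frac{d\pi_2(\eta)}{\lambda^2+\eta^2}.
\]
Since $w=\frac\mu{m(m-\mu)}$, it follows that
\[
W=\mu\iint T_{\nu,\eta}\,d\pi_1d\pi_2,\qquad
T_{\nu,\eta}=\int_0^\infty\frac{\varphi_\lambda\,d\omega}{(\lambda^2+\nu^2)(\lambda^2+\eta^2)}
=\cR_\nu*\cR_\eta\geq0 .
\]
The integral defining $T=T_{\nu,\eta}$ converges absolutely as $n\leq3$, and
$|T|\leq T(0)\varphi_0$. It remains to prove $T\leq T(0)H_*/H_*(0)$.

\smallskip
Case 1: $\cP=\tP_\gamma$. Then $\eta\geq\frac12$ and $(L+\nu^2)T=\cR_\eta$. Let
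$k=\alpha\int_1^\infty s^{-1/2}(s+t)^{-n/2}ds$. By \eqref{LH} with $\gamma=\frac12$,
\[
z^{-\frac n2}(L+\nu^2)k=\alpha\int_1^\infty\Big(\nu^2s+\frac14\Big)s^{-\frac32}
\Big(\frac{1+t}{s+t}\Big)^{\frac n2}ds .
\]
This is positive and increasing in $\rho$, while
$z^{-n/2}\cR_\eta=c_\eta z^{\eta-1/2}F_\eta(z)$ is decreasing in $\rho$. Lemma \ref{lmode}
gives $T\leq T(0)k$. Finally, since $a<\alpha$,
\[
k=\int_0^1(1+tr^{1/\alpha})^{-\frac n2}dr\leq\int_0^1(1+tr^{1/a})^{-\frac n2}dr=\frac H{H(0)} .
\]

\smallskip
Case 2: $\cP=P_\gamma$. Then $\eta\geq\frac32-\gamma$, and $k:=H_*/H_*(0)=z^a$ by Lemma
\ref{lmimage}. This time we use the equation $(L+\eta^2)T=\cR_\nu$. By \eqref{Lt},
\[
(L+\eta^2)k=dz^a(1+\beta z),\qquad d=\eta^2-\big(\gamma-\tfrac12\big)^2\geq2(1-\gamma),\quad
\beta=\frac{a(1-\gamma)}d\leq\frac a2 .
\]
Write $F_\nu=\sum f_jz^j$. Then $f_j>0$, $f_0=1$ and $f_1=\frac{\alpha+\nu}2>\beta$, so
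\[
(1+\beta z)F_\nu'-\beta F_\nu=\sum_{j\geq0}\big[(j+1)f_{j+1}+\beta(j-1)f_j\big]z^j>0 .
\]
Hence $z^{\alpha+\nu-a}F_\nu/(1+\beta z)$ increases with $z$. That is,
$\cR_\nu^{-1}(L+\eta^2)k$ increases with $\rho$. Lemma \ref{lmode}, with $\eta$ in place of
$\nu$, gives $T\leq T(0)k$.
\end{proof}

Combining these lemmas, we obtain the main estimate of this section.

\begin{proposition}\label{prop}
If $M(\mu)\leq0$, then $B(f)\leq E[|f|]$ for all bounded $f$ with compact support.
\end{proposition}
\begin{proof}
If $\sigma\geq0$ and $\mu\leq0$, then $m-\mu\geq\tm$, so $B(f)\leq G[f]\leq E[|f|]$. If
$\sigma<0$ and $\mu<0$, we may replace $\mu$ by $0$, because this increases $B$ and
$M(0)<0$. Two cases remain: $\sigma<0$ with $\mu\geq0$, and $\sigma\geq0$ with $\mu>0$. In
the first, $\gamma>1$. In the second, $M(\mu)<\infty$ forces $n<4\gamma$. So Lemma
\ref{lmsub} or Lemma \ref{lmsmall} applies, and \eqref{key} holds. By \eqref{split},
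$W(0)\leq H_*(0)$. Therefore $|G_*+W|\leq G_*+H_*=E$, and $B(f)=(G_*+W)[f]\leq E[|f|]$.
\end{proof}

\section{Proof of Theorem \ref{thA}}\label{S5}
Before the proof we need two lemmas. The first gives the strict inequality.

\begin{lemma}\label{lmtest}
We always have $C(\mu)\leq S_{n,\gamma}$. If $M(\mu)>0$, then $C(\mu)<S_{n,\gamma}$.
\end{lemma}
\begin{proof}
The function $m-\tm$ is bounded. So in the half space model,
\[
Q(u)\leq\int v(-\Delta)^\gamma v\,dx+c\int v^2x_1^{-2\gamma}dx
\]
for some constant $c$. Take any $v\in C_0^\infty(\mathbb R^n)$ and concentrate it at a
point of $\mathbb R^n_+$, keeping its $L^p$ norm fixed. The first term is unchanged and
the second tends to zero. Thus $C(\mu)\leq S_{n,\gamma}$.

Now let $M(\mu)\in(0,\infty]$. Then $\mu>0$ by Lemma \ref{lmM0}. In the ball model, let
$f_\delta$ correspond, as in \eqref{conf}, to
\[
F_\delta(x)=\delta^{-\frac n2-\gamma}U(x/\delta)\mathbf 1_{\{|x|<1/2\}}.
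\]
Then $\|f_\delta\|_{p'}\leq\|U\|_{L^{p'}(\mathbb R^n)}$. Since $U(-\Delta)^{-\gamma}U$ is a
multiple of $(1+|x|^2)^{-n}$, the truncation costs $O(\delta^n)$:
\[
E[f_\delta]\geq S_{n,\gamma}^{-1}\|U\|_{L^{p'}(\mathbb R^n)}^2-O(\delta^n).
\]
As $U\in L^1(\mathbb R^n)$, we have $I_\delta:=\int f_\delta dV=(c+o(1))\delta^a$ with $c>0$.
The probability measures $I_\delta^{-1}f_\delta dV$ converge weakly to the Dirac mass at the
origin. Hence $I_\delta^{-2}H_*[f_\delta]\to H_*(0)$, and
$I_\delta^{-2}\varphi_\lambda[f_\delta]\to1$ for each $\lambda$. Since $w\geq0$ and
$\varphi_\lambda[f_\delta]\geq0$, Fatou's lemma and \eqref{split} yield
\[
\liminf_{\delta\to0}I_\delta^{-2}\big(B(f_\delta)-E[f_\delta]\big)\geq\kappa M(\mu)>0 .
\]
Because $2a<n$, we get $B(f_\delta)>S_{n,\gamma}^{-1}\|f_\delta\|_{p'}^2$ for small $\delta$.
The claim follows from \eqref{dual}.
\end{proof}

The second lemma, and the frequency decomposition used to prove it, are due to Chen and
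Chen \cite{cc}. See \cite{mn,lt} for special cases. We include the short argument for
completeness.

\begin{lemma}\label{lmatt}
If $C(\mu)<S_{n,\gamma}$, then $C(\mu)$ is attained.
\end{lemma}
\begin{proof}
Choose $\xi>1$ with $\xi C(\mu)<S_{n,\gamma}$, and then $\Lambda$ with
$\tm\leq\xi(m-\mu)$ on $[\Lambda,\infty)$. Write $u=u^\flat+u^\sharp$, where
$u^\flat=\mathbf 1_{[0,\Lambda]}(\cA)u$. By the Cauchy-Schwarz inequality,
\[
|u^\flat(x)|^2\leq Q(u)\int_0^\Lambda\frac{d\omega}{m-\mu}.
\]
So $u\mapsto u^\flat(x)$ is a bounded functional on $\cD$ for each $x$.

Let $u_j\in C_0^\infty(\HH)$ satisfy $\|u_j\|_p=1$ and $Q(u_j)\to C(\mu)$. The Sobolev
inequality for $\tP_\gamma$, which is \eqref{HSM} with $\mu=0$ and constant
$S_{n,\gamma}$, gives $S_{n,\gamma}\|u_j^\sharp\|_p^2\leq\xi Q(u_j)$. Hence
$\liminf\|u_j^\flat\|_p>0$. For a fixed $q\in(2,p)$, the norms $\|u_j^\flat\|_q$ are bounded
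by Theorem \ref{thLY}. Thus $\liminf\|u_j^\flat\|_\infty>0$. After composing with isometries
and passing to a subsequence, we may assume that $u_j\rightharpoonup u$ in $\cD$ and that
$|u_j^\flat(o)|\geq c>0$ at a fixed point $o$. Then $Q(u)>0$.

The functions $u_j^\flat$ converge pointwise, and the $u_j^\sharp$ are bounded in the
Sobolev space $H^\gamma(\HH)$. So $u_j\to u$ almost everywhere along a subsequence. The
Brezis-Lieb lemma \cite{bl} now gives
\[
C(\mu)=Q(u)+\lim Q(u_j-u)\geq Q(u)+C(\mu)(1-\|u\|_p^p)^{2/p}.
\]
Since $Q(u)>0$, $Q(u)\geq C(\mu)\|u\|_p^2$ and $p>2$, this forces $\|u\|_p=1$ and
$Q(u)=C(\mu)$.
\end{proof}

\textbf{Proof of Theorem \ref{thA}.}
Part (2) follows from Lemmas \ref{lmtest} and \ref{lmatt}. Let $M(\mu)\leq0$. By
\eqref{dual} and Proposition \ref{prop},
\[
\Big(\int_{\HH}fu\,dV\Big)^2\leq Q(u)\,E[|f|].
\]
By density this holds for all $u\in\cD$ and $f\in L^{p'}(\HH)$. Taking $f=|u|^{p-2}u$ and
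using \eqref{HLS}, we find $Q(u)>S_{n,\gamma}\|u\|_p^2$ for every nonzero $u\in\cD$. With
Lemma \ref{lmtest}, this proves (1).

The function $M$ is nondecreasing and $M(0)<0$. If $n\geq4\gamma$, then $M(\mu)=\infty$ for
$\mu>0$. If $n<4\gamma$, then $M$ is finite, continuous and strictly increasing on
$(-\infty,\mu_0]$. This gives the description of $\mu^*$. \qed

\section{Proofs of Theorem \ref{thB} and Corollary \ref{coC}}\label{S6}
In this section $\mu=\mu_0$. Put
\[
\eps=4\gamma-n,\qquad\tau=1+\sigma\in[0,2],\qquad y=1+\tau\Big(\frac1{g_b}-1\Big).
\]
Then $m-\mu_0=\tm\,(X-y)/X$. By \eqref{norm}, \eqref{H} and \eqref{mass2},
\begin{equation}\label{JR}
\frac\kappa NM(\mu_0)=J-R,\qquad J=J(b,\tau)=\int_0^\infty\frac y{X-y}\,d\vartheta .
\end{equation}
We regard $b$ and $\tau$ as independent variables. Then $J$ is decreasing in $b$, and it is
increasing and convex in $\tau$. For $\eps>0$ it is smooth, by dominated convergence. We also have
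\begin{equation}\label{JK}
J=J_0+\tau K,\qquad K=K(b,\tau)=\int_0^\infty\frac{X(1/g_b-1)}{(X-1)(X-y)}\,d\vartheta .
\end{equation}
Let $\gamma\geq1$. Then $X\geq(1+4\lambda^2)/g_b$, and
$1-g_b\leq\lambda^2\sum_{j\geq0}(b+j)^{-2}\leq\lambda^2/\gamma$. Therefore
\begin{equation}\label{theta}
\frac1{g_b}-1\leq\theta(X-1),\qquad\theta=\frac1{4\gamma+1}.
\end{equation}
In particular $X-y>0$ for all $\tau\in[0,2]$ and $\lambda>0$. The proof of Theorem
\ref{thB} rests on the next three lemmas.

\begin{lemma}\label{lmJ}
Let $\gamma\geq1$ and $\eps>0$. The integrand of $J(b,1)$, with respect to $d\lambda$, is at most
\[
\frac{\tanh\pi\lambda}{4\lambda}\Big(1+\frac{4\lambda^2}9\Big)^{-\min(\eps,2)/2}.
\]
Consequently $J(b,1)<0.82$ if $\eps\geq1$, and $J(b,1)<0.64+\frac1{4\eps}$ if $\eps\leq1$.
\end{lemma}
\begin{proof}
For $\tau=1$, since $g_bX\geq1+4\lambda^2$,
\[
\frac y{X-y}=\frac1{g_bX-1}\leq\frac{1+4\lambda^2}{4\lambda^2g_bX}=\frac{g_{3/2}}{4\lambda^2g_b}.
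\]
Now $\alpha+\frac{3+\eps}2=2b$. Concavity and monotonicity of $\log g_c$ give
\[
g_\alpha g_{(3+\eps)/2}\leq g_b^2,\qquad
g_{(3+\eps)/2}\geq g_{3/2}\Big(1+\frac{4\lambda^2}9\Big)^{\min(\eps,2)/2}.
\]
This proves the pointwise bound. Next use $\tanh\pi\lambda\leq\min(\pi\lambda,1)$. For
$\eps\geq1$ we get $4J\leq1+\operatorname{arsinh}\frac{3\pi}2<3.26$. For $\eps\leq1$ we split
the integral at $\frac1\pi$ and $\frac32$, and get
$4J\leq1+\log\frac{3\pi}2+\frac1\eps<2.56+\frac1\eps$.
\end{proof}

\begin{lemma}\label{lmK}
Let $\gamma\geq2$ and $\eps\geq1$. Then $K<0.264$ if $\tau\leq1$, and $K<0.302$ if $\tau\leq2$.
\end{lemma}
\begin{proof}
We have $g_\alpha\leq g_{2b-2}$, and $g_{2b-2}/g_b^2$ is decreasing in $b\geq2$ by
concavity. The factors $1-g_b$ and $(X-1/g_b)^{-1}$ also decrease in $b$. So $K(b,1)$ is at
most its value for $n=7$, $\gamma=2$. For these parameters, partial fractions give
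\[
J(\tfrac52,1)=\frac{81\pi}{1024}\int_0^\infty
\frac{(\lambda^2+1)(\lambda^2+4)\,d\lambda}{(\lambda^2+\frac14)(\lambda^2+\frac94)(\lambda^2+\frac52)}
=\frac{81\pi^2}{2048}\Big(\frac{25}6-\frac8{\sqrt{10}}\Big)<0.639 .
\]
Also $J_0\geq\frac38$ for these parameters, by $g_3\geq g_{5/2}$, \eqref{ints} and the identity
\begin{equation}\label{id}
\frac{\lambda\tanh\pi\lambda}{X-1}=\frac\lambda{\sinh\pi\lambda}+\frac{2\lambda}{\sinh2\pi\lambda}.
\end{equation}
Hence $K(b,1)<0.264$. Finally, $K$ increases with $\tau$, and \eqref{theta} with
$\theta\leq\frac19$ gives $K(b,2)\leq\frac{1-\theta}{1-2\theta}K(b,1)\leq\frac87K(b,1)$.
\end{proof}

For $P_\gamma$ the parameter $\tau$ may increase with $\gamma$, and then $J-R$ is not
obviously monotone. The last lemma deals with this situation.

\begin{lemma}\label{lmcross}
Let $\cP=P_\gamma$, $n\geq7$ and $n\equiv7,0$ or $1\pmod8$. Then
$\frac d{d\gamma}(J-R)<0$ at every zero of $J-R$ in $(\frac n4,\frac{n+1}4)$.
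\end{lemma}
\begin{proof}
Set $\delta=\frac{n+1}4-\gamma\in(0,\frac14)$, $K_1=K(b+\delta,\tau)$ and $D=R-J_0$. On this
interval $\tau'=\pi\cos\gamma\pi>0$. At a zero we have $\tau K=D$, and $D$ increases with
$\gamma$. So it suffices to show that $(\tau K)'<0$ there.

For fixed $\tau$, the function $K$ is log-convex in $b$. Indeed, by \eqref{gc} both
$1/g_b$ and $1/g_b-1$ are sums of log-convex functions of $b$, and
$(X-y)^{-1}=\sum_{j\geq0}(y-1)^j(X-1)^{-j-1}$. Hence
$\partial_b\log K\leq-\delta^{-1}\log(K/K_1)$. By \eqref{theta},
\[
\tau\partial_\tau\log K\leq\sup_\lambda\frac{y-1}{X-y}\leq\frac{\theta\tau}{1-\theta\tau}.
\]
Therefore $(\tau K)'<0$ at a zero, provided that
\begin{equation}\label{need}
\delta\tau'<(1-\theta\tau)\,\tau\log\frac D{\tau K_1}.
\end{equation}

We bound $D$ from below. By \eqref{Rlow}, $R>\frac{(2n-3)(n-1)}{8n}$. For $n=7,8$ we have
$\alpha\leq b+1$ and $b\geq2$, so $g_\alpha/g_b\leq1+\lambda^2/4$. Then \eqref{id} and
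\eqref{ints} give $J_0\leq\frac38+\frac9{256}$. For $n\geq9$ we use $J_0\leq\frac2\pi$. It
follows that $D>0.76$ if $n=7$, and $D>1.01$ if $n\geq8$.

\smallskip
Case 1: $n\equiv7$. Then $\tau=1-\sin\pi\delta\in(0.29,1)$ and
$\delta\tau'=\pi\delta\cos\pi\delta\leq\frac\pi{4\sqrt2}<0.56$. Also $\theta\leq\frac18$,
and $D/K_1>2.8$ by Lemma \ref{lmK}. The function $\tau\log(2.8/\tau)$ increases on $(0,1]$.
So the right side of \eqref{need} exceeds $\frac78\cdot0.29\log\frac{2.8}{0.29}>0.57$.

\smallskip
Case 2: $n\equiv0$ or $1$. Then $\tau\in(1,2)$ and $\delta\tau'\leq\frac\pi4<0.79$. Also
$\theta\leq\frac19$, and $D/K_1>3.34$ by Lemma \ref{lmK}. The concave function
$\tau\log(3.34/\tau)$ exceeds $1.02$ at $\tau=1$ and at $\tau=2$. So the right side of
\eqref{need} exceeds $\frac79\cdot1.02>0.79$.
\end{proof}

\textbf{Proof of Theorem \ref{thB}.}
By Theorem \ref{thA} and \eqref{JR}, $C(\mu_0)=S_{n,\gamma}$ if and only if $J\leq R$. We
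divide the proof into five steps.

\smallskip
Step 1: $\gamma\leq\frac n4$. If $\tau>0$, then $\mu_0>0$ and $M(\mu_0)=\infty$. If $\tau=0$,
then $\mu_0=0$ and $M(\mu_0)<0$ by Lemma \ref{lmM0}. The case $\tau=0$ occurs exactly when
$\cP=P_\gamma$ and $\gamma\in\frac32+2\mathbb N$. By Fatou's lemma, $J\to\infty$ as
$\gamma\downarrow\frac n4$, unless $\cP=P_\gamma$ and $n\equiv6\pmod8$.

\smallskip
Step 2: $n=2,3$. Here $\tau$ is nonincreasing in $\gamma$ on $(\frac n4,\frac n2)$. So $J-R$
decreases strictly. It starts at $+\infty$ by Step 1, and it tends to $-\infty$ because
$R\to\infty$ as $\gamma\uparrow\frac n2$. Thus it has a unique zero. For $n=3$ and
$\gamma=1$,
\[
M(\tfrac14)=\int_0^\infty\frac{d\lambda}{1+4\lambda^2}-\frac\pi4=0 .
\]
Hence $\tg_3=\gamma_3=1$.

\smallskip
Step 3: $n\geq4$ and $\gamma\geq\frac{n+1}4$. By \eqref{Rlow},
$R>\frac{2n-3}{2n-2}(\gamma-\frac14)\geq\frac56(\gamma-\frac14)\geq\frac56$. If $\tau\leq1$,
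then $J<0.82<R$ by Lemma \ref{lmJ}. If $\tau>1$, then $\gamma>2$, and Lemmas \ref{lmR} and
\ref{lmK} give $J<\frac2\pi+0.604<\frac{35}{24}<R$.

\smallskip
Step 4: $n\geq4$ and $\frac n4<\gamma<\frac{n+1}4$. Suppose that $\cP=\tP_\gamma$, or that
$n\equiv2,3,4$ or $5\pmod8$. Then $\tau$ is nonincreasing on this interval, so $J-R$
decreases strictly. If $\cP=P_\gamma$ and $n\equiv7,0$ or $1$, then Lemma \ref{lmcross}
applies. In both situations Steps 1 and 3 show that $J-R$ has exactly one zero. It is
positive before that zero and negative after it.

It remains to consider $\cP=P_\gamma$ with $n\equiv6$. Then
$\tau=1-\cos\frac{\pi\eps}4\leq\frac{\pi^2\eps^2}{32}$. By convexity in $\tau$ and Lemmas
\ref{lmR} and \ref{lmJ},
\[
J\leq(1-\tau)\frac2\pi+\tau\Big(0.64+\frac1{4\eps}\Big)\leq0.64+\frac{\pi^2}{128}<\frac{15}{16}<R,
\]
where the last inequality is \eqref{Rlow}. Since $\frac n4\in\frac32+2\mathbb N$, we may
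take $\gamma_n=\frac n4$.

\smallskip
Step 5: proof of \eqref{asym}. Let $\gamma$ be the root found in Step 4, and let
$n\to\infty$. Then $\tau>0.29$ and $J=R=(1+o(1))\frac n4$. By \eqref{theta}, the integrand
of $J(b,\tau)$ is at most three times that of $J(b,1)$. Lemma \ref{lmJ} therefore gives
$\eps=O(1/n)$. It also shows that the interval $(0,n^2)$ contributes $O(\log n)$ to $J$.

For $\lambda\geq n^2$ we have, uniformly,
\[
\frac y{X-y}=(1+o(1))\frac\tau{g_bX},\qquad
|\Gamma(c+i\lambda)|^2=(1+o(1))\,2\pi\lambda^{2c-1}e^{-\pi\lambda}\quad(1\leq c\leq n).
\]
The first relation holds because $g_b\to0$ and $g_bX\to\infty$. The second is Stirling's
formula for $c\in[1,2]$, and the functional equation adds only a factor
$1+O(n^3/\lambda^2)$. Hence the integrand of $J$ on $(n^2,\infty)$ equals
$(1+o(1))\tau d_n\lambda^{-1-\eps}$, where, by the duplication formula,
\[
d_n=\frac{\Gamma(b)^4}{\pi\Gamma(\alpha)^2}=(1+o(1))\frac{n^2}{2^{n+1}} .
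\]
Since $n^{-2\eps}\to1$, we obtain $\frac n4=(1+o(1))\tau d_n/\eps$. That is,
$\gamma-\frac n4=\frac\eps4=(1+o(1))\tau n2^{-n-1}$. Finally, $\tau=1$ for $\tP_\gamma$, and
$\tau=1+\sin\frac{n\pi}4+o(1)$ for $P_\gamma$. \qed

\medskip
\textbf{Proof of Corollary \ref{coC}.}
For $\gamma=k$ we have $\mu_0=\prod_{j=1}^k(j-\frac12)^2$. Since $n\geq3$, Theorem
\ref{thB} gives $\frac n4<\tg_n\leq\frac{n+1}4$. So $k\geq\tg_n$ if and only if $n<4k$. The
corollary now follows from \eqref{HSM} and Theorems \ref{thA} and \ref{thB}. \qed

\end{document}
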